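\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of the supercritical moment bound]{A short proof of the supercritical moment bound\\ for random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Steinhaus random multiplicative function $f$, a fixed $\alpha\in(1,2)$ and the generalised divisor function $d_\alpha$, we prove that
\[
\E\bigg\{\Big|\frac1{\sqrt x}\sum_{n\le x}d_\alpha(n)f(n)\Big|^{2q}\bigg\}
\asymp\frac{(\log x)^{2q(\alpha-1)}}{(\log\log x)^{3\alpha q/2}}\min\Big\{\frac1{(1-\alpha q)^2},\,\log\log x\Big\}
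\]
uniformly in $q\in[0,1/\alpha]$. The upper bound has a short, self-contained proof, which comes down to two first moment computations on a binary tree. It gives a theorem of Hamdan for every fixed $q$, and improves it at $q=1/\alpha$. The lower bound shows that the uniformity stated in that theorem fails in a window just below $1/\alpha$, and that our estimate is the correct replacement.
\end{abstract}

\maketitle

\section{Introduction}

Choose $f(p)$ uniformly on the unit circle, independently for each prime $p$, and require that $f(mn)=f(m)f(n)$ for all $m,n$. The resulting \textit{Steinhaus random multiplicative function} has orthonormal values, so its sum up to $x$ has $L^2$ norm about $\sqrt x$. The lower moments are smaller. Confirming a conjecture of Helson, Harper \cite{Harper} proved that
\[
\E\bigg\{\Big|\frac1{\sqrt x}\sum_{n\le x}f(n)\Big|^{2q}\bigg\}\asymp\big(1+(1-q)\sqrt{\log\log x}\big)^{-q}\qquad(0\le q\le1).
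\]
He related the sum to the mean square of $F_y(s):=\prod_{p\le y}(1-f(p)p^{-s})^{-1}$ near the critical line, which behaves like critical Gaussian multiplicative chaos. Gorodetsky and Wong \cite{GW} later obtained the upper bound for fixed $q<1$ from a Gaussian coupling, Kahane's convexity inequality and known moment estimates for the chaos.

Now weight $f(n)$ by $d_\alpha(n)$, the $n$-th Dirichlet coefficient of $\zeta(s)^\alpha$, where $\alpha\in(1,2)$. This replaces $|F_y|^2$ by $|F_y|^{2\alpha}$ and makes the chaos supercritical. The main theorem of Hamdan \cite[Theorem 1.1]{Hamdan} states that
\begin{equation}\label{eq:Hamdan}
\E\bigg\{\Big|\frac1{\sqrt x}\sum_{n\le x}d_\alpha(n)f(n)\Big|^{2q}\bigg\}\ll\frac{(\log x)^{2q(\alpha-1)}}{(\log\log x)^{3\alpha q/2}(1-\alpha q)+1}
\end{equation}
uniformly for $q\in[0,1/\alpha]$. His argument follows the partial Euler products through all scales, and needs a sharp tail bound for their maximum over a unit interval. It involves curved barriers, a discretised Berry--Esseen comparison of whole paths, and chaining under tilted measures. We give a proof that needs none of these.

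\subsection{Main results}
Put
\[
B_q(x):=\frac{(\log x)^{2q(\alpha-1)}}{(\log\log x)^{3\alpha q/2}}\min\Big\{\frac1{(1-\alpha q)^2},\,\log\log x\Big\},
\]
where the minimum is $\log\log x$ if $q=1/\alpha$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2)$ be fixed. For all large $x$ and all $q\in[0,1/\alpha]$,
\[
\E\bigg\{\Big|\frac1{\sqrt x}\sum_{n\le x}d_\alpha(n)f(n)\Big|^{2q}\bigg\}\asymp B_q(x),
\]
with constants depending only on $\alpha$.
\end{theorem}

The dependence on $1-\alpha q$ differs from that in \eqref{eq:Hamdan}. This cannot be avoided, because \eqref{eq:Hamdan} is false if one constant has to serve for all $q\in[0,1/\alpha]$. Theorem \ref{thm:main} proves \eqref{eq:Hamdan} in exactly the ranges where it is true.

\begin{cor}\label{cor:range}
For each fixed $C\geq1$, the bound \eqref{eq:Hamdan} holds uniformly for those $q\in[0,1/\alpha]$ with
\[
1-\alpha q\ge 1/C\qquad\text{or}\qquad 1-\alpha q\le C/\log\log x.
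\]
In particular it holds for every fixed $q\in[0,1/\alpha]$, and at $q=1/\alpha$ it can be improved by a factor $\sqrt{\log\log x}$. It fails along every sequence for which $1-\alpha q\to0$ and $(1-\alpha q)\log\log x\to\infty$.
\end{cor}

\noindent Remark \ref{rem:gap} locates the source of the discrepancy. As in \cite{Harper,Hamdan}, the theorem is deduced from an estimate for the Euler product.

\begin{theorem}\label{thm:euler}
Let $\alpha>1$ be fixed. Uniformly for large $y$, $|\sigma-1/2|\le1/\log y$ and $q\in[0,1/\alpha]$,
\[
\E\bigg\{\bigg(\frac1{\log y}\int_0^1|F_y(\sigma+ih)|^{2\alpha}\dd h\bigg)^q\bigg\}\asymp B_q(y).
\]
\end{theorem}

Two things make the upper bound short. First, we leave the Euler product before imposing any condition on its path. Each $f(p)$ is replaced by a Gaussian using Lindeberg's method, and Kahane's inequality \cite{Kahane} then replaces the Gaussian field by a branching random walk. Neither device is new. Prime-by-prime replacement in fractional moments of Euler product integrals was used by Leung \cite[Lemma 2.3]{Leung}, together with Kahane's inequality, in the critical case, and also by Chen, Fang, Guo, Hou, Shao and Zhou \cite[Section 3.1]{CFGHSZ}. Comparison with a tree is standard in the theory of multiplicative chaos.

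Second, on the tree we estimate the $\ell^\alpha$ norm $X_n$ of the weights in generation $n$ directly, without first studying the largest weight. Cutting each path at its lowest point gives $\E X_n\ll n^{-1/2}$, which is the endpoint $q=1/\alpha$. Applying this to the subtrees rooted in generation $\lfloor n/2\rfloor$ gains a further factor $1/n$ in the tail of $X_n$, and so produces the exponent $3/2$. Only constant barriers occur. The scale $n^{-3/2}$ for $X_n$ is due to Hu and Shi \cite{HuShi}. Tail bounds of the shape we need appear in work of A\"id\'ekon \cite{Aidekon} on the extremal particle, where paths are also cut at a minimum, and of Madaule \cite{Madaule} on $X_n$. Our contribution here is the two-step derivation, and we use none of these results.

The lower bounds are included to settle the uniformity in $q$. They rely on a tail estimate of Ding, Roy and Zeitouni \cite{DRZ}, which plays no part in the upper bounds. We do not treat the results of \cite{Hamdan} on maxima, level sets and pseudomoments.

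\subsection*{Organisation}
Section \ref{sec:upper} proves the upper bounds in Theorems \ref{thm:main} and \ref{thm:euler}. Section \ref{sec:lower} proves the lower bounds and Corollary \ref{cor:range}. The appendices prove the two comparison lemmas and the classical ballot estimate that we use.

\subsection*{Notation}
Implied constants may depend on $\alpha$, but never on $q$. We write $P(n)$ for the largest prime factor of $n$, with $P(1)=1$, and $\Omega(n)$ for the number of prime factors counted with multiplicity. Since $d_\alpha(p^j)=\alpha(\alpha+1)\cdots(\alpha+j-1)/j!$, we have $0\le d_\alpha(n)\le d_2(n)\le2^{\Omega(n)}$ for $\alpha\in(1,2)$.

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{Reduction to Theorem \ref{thm:euler}}\label{sec:reduction}
This step follows Harper \cite{Harper}. A version for $d_\alpha$ is quoted in \cite{Hamdan} from Gerspach's thesis, but we give a proof.

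Fix $q_0\in(1/2,1/\alpha)$. By H\"older's inequality, the upper bound of Theorem \ref{thm:main} at $q_0$ implies it for all smaller $q$. So let $q\in[q_0,1/\alpha]$, and define
\[
M_y(u):=\sum_{\substack{n\le u\\P(n)\le y}}d_\alpha(n)f(n),\qquad
J_y(\sigma):=\frac1{\log y}\int_1^\infty\frac{|M_y(u)|^2}{u^{1+2\sigma}}\dd u.
\]
The Dirichlet series with partial sums $M_y$ is $F_y(s)^\alpha$, and it converges absolutely for $\Re s>0$. Parseval's identity \cite[(5.26)]{MV} therefore gives
\[
J_y(\sigma)=\frac1{2\pi\log y}\int_{\mathbb R}\frac{|F_y(\sigma+ih)|^{2\alpha}}{|\sigma+ih|^2}\dd h.
\]
Cut $\mathbb R$ into unit intervals. The law of $h\mapsto F_y(\sigma+ih)$ is translation invariant, $z\mapsto z^q$ is subadditive, and $\sum_j(1+j^2)^{-q_0}<\infty$. Hence, for large $y$ and $|\sigma-1/2|\le1/\log y$,
\begin{equation}\label{eq:J}
\E\{J_y(\sigma)^q\}\asymp\E\bigg\{\bigg(\frac1{\log y}\int_0^1|F_y(\sigma+ih)|^{2\alpha}\dd h\bigg)^q\bigg\}.
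\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}, assuming that in Theorem \ref{thm:euler}]
Let $y_k=x^{2^{-k}}$, and let $K$ be the largest integer with $2^K\le\sqrt{\log x}$. Then
\begin{equation}\label{eq:split}
M_x(x)=M_{y_K}(x)+\sum_{k=1}^KD_k,\qquad D_k:=M_{y_{k-1}}(x)-M_{y_k}(x).
\end{equation}
Given $k\in[1,K]$, write $y=y_k$ and $\eta=1/\log y$, so that $\log y\ge\sqrt{\log x}$ and $x^{-\eta}=e^{-2^k}$. For $k=K$, orthogonality and Rankin's trick give
\begin{equation}\label{eq:smooth}
\E|M_{y_K}(x)|^2\le x^{1-\eta}\sum_{P(n)\le y}\frac{d_2(n)^2}{n^{1-\eta}}\ll xe^{-\sqrt{\log x}/2}(\log x)^{O(1)}\ll x.
\end{equation}

For general $k$, let $\mathcal R$ be the set of integers $m>1$ whose prime factors all lie in $(y,y^2]$. Then $D_k=\sum_{m\in\mathcal R}d_\alpha(m)f(m)M_y(x/m)$. Conditioning on $(f(p))_{p\le y}$ and using Jensen's inequality, we get
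\[
\E|D_k|^{2q}\le\E\{Q(x)^q\},\qquad Q(z):=\sum_{m\in\mathcal R}d_\alpha(m)^2|M_y(z/m)|^2.
\]
Let $\delta=(\log x)^{-20}$. For $z\in[x,(1+\delta)x]$ we have $Q(x)\le2Q(z)+2R(z)$, where
\[
R(z):=\sum_{m\in\mathcal R}d_\alpha(m)^2|M_y(z/m)-M_y(x/m)|^2.
\]
By orthogonality, Cauchy--Schwarz and $\sum_{n\le2x}d_2(n)^4\ll x(\log x)^{15}$,
\begin{equation}\label{eq:R}
\E R(z)\le\sum_{x<n\le(1+\delta)x}d_2(n)^2\ll\frac x{(\log x)^2}.
\end{equation}

To average $Q(z)$ over $z$, we use the bound
\begin{equation}\label{eq:sieve}
\sum_{m\in\mathcal R\cap[w,(1+\delta)w]}d_\alpha(m)^2\ll\frac{\delta w^{1-\eta}}{\log y}\qquad(w>0).
\end{equation}
To see this, write $m=p\ell$ with $p\in(y,y^2]$ and $\ell\in\mathcal R\cup\{1\}$. For a given $\ell$ there is no admissible $p$ unless $y/2\le w/\ell\le y^2$. In that case $\delta w/\ell\ge\sqrt y$ and $(w/\ell)^\eta\le e^2$, so by the Brun--Titchmarsh inequality there are $\ll\delta(w/\ell)^{1-\eta}/\log y$ choices of $p$. Now \eqref{eq:sieve} follows from
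\[
\sum_{\ell\in\mathcal R\cup\{1\}}\frac{4^{\Omega(\ell)}}{\ell^{1-\eta}}\le\prod_{y<p\le y^2}\Big(1-\frac{4e^2}p\Big)^{-1}\ll1.
\]
Substituting $z=mu$ in the $m$-th term of $Q$, and applying \eqref{eq:sieve} with $w=x/u$, we find
\[
\frac1{\delta x}\int_x^{(1+\delta)x}Q(z)\dd z
=\frac1{\delta x}\int_1^\infty|M_y(u)|^2\sum_{\substack{m\in\mathcal R\\x\le mu\le(1+\delta)x}}m\,d_\alpha(m)^2\dd u
\ll x^{1-\eta}J_y\Big(\frac{1-\eta}2\Big).
\]
We have $B_q(y)\ll B_q(x)$, because $y\le x$ and $\log\log y\asymp\log\log x$. So \eqref{eq:J}, \eqref{eq:R} and Theorem \ref{thm:euler} give
\[
\E|D_k/\sqrt x|^{2q}\ll e^{-q2^k}B_q(x)+(\log x)^{-2q}.
\]
Insert this and \eqref{eq:smooth} into \eqref{eq:split}, using the triangle inequality in $L^{2q}$. Since $K\ll\log\log x$ and $B_q(x)\ge1$, we obtain $\E|M_x(x)/\sqrt x|^{2q}\ll B_q(x)$.
\end{proof}

\subsection{Comparison with a branching random walk}\label{sec:comparison}
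View the half-open dyadic subintervals of $[0,1)$ as the vertices of a binary tree, and write $|v|=k$ if $v$ has length $2^{-k}$. Give the edges independent Gaussian labels whose mean and variance both equal $\tau:=2\log2$. Let $V(v)$ be the sum of the labels between the root and $v$, and set
\[
X_n:=\Big(\sum_{|u|=n}e^{-\alpha V(u)}\Big)^{1/\alpha}.
\]

\begin{proposition}\label{prop:tree}
Let $\alpha>1$ be fixed. Then
\begin{align}
\E X_n&\ll n^{-1/2}&&(n\ge1),\label{eq:mean}\\
\PP\big(n^{3/2}X_n>e^a\big)&\ll(1+a)e^{-a}&&(n\ge2,\ a\ge0).\label{eq:tail}
\end{align}
\end{proposition}

\noindent We prove this in Section \ref{sec:tree}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:euler}]
Choose $N=2^n$ with $N\le\log y<2N$. Let $(g_p)_p$ be independent standard complex Gaussians, so that $\E|g_p|^2=1$, and put
\begin{equation}\label{eq:G}
G(h):=2\Re\sum_{p\le y}\frac{g_p}{p^{\sigma+ih}}.
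\end{equation}
By Lemma \ref{lem:replace}, we may replace $|F_y(\sigma+ih)|^{2\alpha}$ by $e^{\alpha G(h)}$.

Mertens' estimates give $\sum_p|\mathbf 1(p\le y)p^{-2\sigma}-p^{-1-1/\log y}|\ll1$. Also $|\zeta(s)|\asymp|s-1|^{-1}$ for $1<\Re s\le2$ and $|\Im s|\le1$. Hence, for $h,h'\in[0,1]$,
\begin{equation}\label{eq:cov}
\begin{split}
\E\{G(h)G(h')\}&=2\sum_{p\le y}\frac{\cos((h-h')\log p)}{p^{2\sigma}}
=2\log\Big|\zeta\Big(1+\frac1{\log y}+i(h-h')\Big)\Big|+O(1)\\
&=2\log\min\big\{N,|h-h'|^{-1}\big\}+O(1).
\end{split}
\end{equation}
Define a second centred Gaussian field by $\Gamma(h)=n\tau-V(u)$, where $h\in u$ and $|u|=n$. Its covariance is $2\log2^k$, where $k\le n$ is the last generation in which $h$ and $h'$ share an interval. This is at most $2\log\min\{N,|h-h'|^{-1}\}$, with equality when $h=h'$. Lemma \ref{lem:kahane} therefore gives, with $r=\alpha q\in[0,1]$,
\[
\E\bigg\{\bigg(\frac1N\int_0^1e^{\alpha G(h)}\dd h\bigg)^q\bigg\}\ll
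\E\bigg\{\bigg(\frac1N\int_0^1e^{\alpha\Gamma(h)}\dd h\bigg)^q\bigg\}=N^{2q(\alpha-1)}\E\{X_n^r\}.
\]
If $r<1$, integrating \eqref{eq:tail} shows that
\[
\E\big\{(n^{3/2}X_n)^r\big\}\ll1+\int_0^\infty(1+a)e^{-(1-r)a}\dd a\ll(1-r)^{-2}.
\]
For all $r\le1$, the same moment is $\ll n^r\le n$ by \eqref{eq:mean} and Jensen's inequality. As $N\asymp\log y$ and $n\asymp\log\log y$, this is the required bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tree}}\label{sec:tree}
Let $(S_j)_{j\ge0}$ be a random walk from $0$ with $\mathcal N(0,\tau)$ steps. Multiplying the $\mathcal N(\tau,\tau)$ density by $2e^{-s}$ gives the $\mathcal N(0,\tau)$ density. If $v_j$ denotes the ancestor of $v$ in generation $j$, this yields the usual many-to-one identity
\begin{equation}\label{eq:many}
\E\sum_{|v|=k}e^{-V(v)}\phi\big(V(v_1),\dots,V(v_k)\big)=\E\,\phi(S_1,\dots,S_k)\qquad(\phi\ge0).
\end{equation}
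For $a,b\ge0$ and $m\ge1$, let $\kappa_m(a,b)$ be the density at $b$ of $a+S_m$, restricted to the event that $a+S_j\ge0$ for all $j\le m$. Lemma \ref{lem:ballot} gives
\begin{equation}\label{eq:ballot}
\int_0^\infty\kappa_m(a,b)\dd b\ll\frac{1+a}{\sqrt m},\qquad
\kappa_m(a,b)\ll\frac{1+a}m,\qquad
\kappa_m(a,b)\ll\frac{(1+a)(1+b)}{m^{3/2}}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:mean}]
Since $\ell^\alpha$ norms decrease with $\alpha$, we may assume that $\alpha<3/2$. Call $v$ a \textit{record} if $V(v)\le V(v_j)$ for $0\le j\le|v|$. For $|v|\le n$, put
\[
Y_v:=\Big(\sum_ue^{-\alpha(V(u)-V(v))}\Big)^{1/\alpha},
\]
where $u$ runs over the vertices $u\subseteq v$ of generation $n$ such that $V\ge V(v)$ along the whole path from $v$ to $u$. Every $u$ of generation $n$ is counted in $Y_v$ for some record $v$, namely a vertex minimising $V$ on the path from the root to $u$. Therefore
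\[
X_n\le\sum_{k=0}^n\ \sum_{\substack{|v|=k\\v\text{ a record}}}e^{-V(v)}Y_v.
\]
The variable $Y_v$ is independent of the labels between the root and $v$. It equals $1$ if $k=n$. If $k<n$, then \eqref{eq:many} and the third bound in \eqref{eq:ballot} give
\[
(\E Y_v)^\alpha\le\E\{Y_v^\alpha\}=\int_0^\infty e^{-(\alpha-1)b}\kappa_{n-k}(0,b)\dd b\ll(n-k+1)^{-3/2}.
\]
By \eqref{eq:many}, time reversal and the first bound in \eqref{eq:ballot},
\[
\E\sum_{\substack{|v|=k\\v\text{ a record}}}e^{-V(v)}=\PP\Big(S_k=\min_{j\le k}S_j\Big)=\PP\Big(\min_{j\le k}S_j\ge0\Big)\ll(k+1)^{-1/2}.
\]
Consequently
\[
\E X_n\ll\sum_{k=0}^n(k+1)^{-1/2}(n-k+1)^{-3/(2\alpha)}\ll n^{-1/2},
\]
as one sees by splitting the sum at $n/2$ and using $3/(2\alpha)>1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tail}]
The sums $\sum_{|v|=k}e^{-V(v)}$ form a positive martingale with mean $1$. By Doob's inequality, outside an event of probability at most $e^{-a}$ we have $V(v)\ge-a$ for every vertex $v$.

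Let $m=\lfloor n/2\rfloor$ and $\lambda=e^an^{-3/2}$. We can write $X_n^\alpha=\sum_{|v|=m}(e^{-V(v)}X^{(v)})^\alpha$, where each $X^{(v)}$ has the law of $X_{n-m}$ and is independent of the first $m$ generations. Put $\psi(z)=\min\{1,z^\alpha\}$, and note that
\[
\int_{\mathbb R}e^s\psi(ze^{-s})\dd s=\frac{\alpha z}{\alpha-1}\qquad(z>0).
\]
If $X_n>\lambda$, then $\sum_{|v|=m}\psi(e^{-V(v)}X^{(v)}/\lambda)\ge1$. By Markov's inequality, \eqref{eq:many} and the second bound in \eqref{eq:ballot},
\begin{align*}
\PP(X_n>\lambda)&\le e^{-a}+\E\sum_{|v|=m}\mathbf 1\Big(\min_{j\le m}V(v_j)\ge-a\Big)\,\psi\big(e^{-V(v)}X^{(v)}/\lambda\big)\\
&=e^{-a}+\E\int_{-a}^\infty\kappa_m(a,a+s)\,e^s\,\psi\big(e^{-s}X_{n-m}/\lambda\big)\dd s\\
&\ll e^{-a}+\frac{1+a}n\cdot\frac{\E X_{n-m}}\lambda.
\end{align*}
By \eqref{eq:mean}, this is $\ll(1+a)e^{-a}$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

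\subsection{The Euler product}
We quote the following one-dimensional case of \cite[Lemma 2.2]{DRZ}. Suppose that $(\varphi_j)_{0\le j<N}$ is a centred Gaussian vector with
\[
\big|\E\{\varphi_j\varphi_k\}-\log N+\log\max\{1,|j-k|\}\big|\le C\qquad\text{for all }j,k.
\]
Then, for $1\le\lambda\le\sqrt{\log N}$,
\begin{equation}\label{eq:DRZ}
\PP\Big(\max_j\varphi_j>\sqrt2\log N-\frac3{2\sqrt2}\log\log N+\lambda\Big)\gg_C\lambda e^{-\sqrt2\lambda}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:euler}]
Keep $N$, $G$ and $r=\alpha q$ from Section \ref{sec:comparison}, and put
\[
W:=\max_{0\le j<N}G(j/N)-2\log N+\tfrac32\log\log N.
\]
By \eqref{eq:cov}, the covariances of $G(h)$ and $G(\lfloor Nh\rfloor/N)$ differ by $O(1)$. By Lemmas \ref{lem:replace} and \ref{lem:kahane}, the moment in Theorem \ref{thm:euler} is therefore
\[
\gg\E\bigg\{\bigg(\frac1{N^2}\sum_{0\le j<N}e^{\alpha G(j/N)}\bigg)^q\bigg\}\ge\frac{N^{2q(\alpha-1)}}{(\log N)^{3r/2}}\,\E\{e^{rW}\}.
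\]
Again by \eqref{eq:cov}, we may apply \eqref{eq:DRZ} to $\varphi_j=G(j/N)/\sqrt2$. This gives $\PP(W>a)\gg ae^{-a}$ for $2\le a\le\sqrt{\log N}$, and so
\[
\E\{e^{rW}\}\ge\PP(W>2)+r\int_2^\infty e^{ra}\PP(W>a)\dd a\gg1+r\int_2^{\sqrt{\log N}}ae^{-(1-r)a}\dd a.
\]
The right-hand side is $\gg b^2$, where $b=\min\{(1-r)^{-1},\sqrt{\log N}\}$. Indeed, the first term suffices if $b\le4$. Otherwise $r>3/4$, and the integral over $[2,b]$ suffices.
\end{proof}

\subsection{The partial sums}
We isolate the large primes, again following \cite{Harper}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
First let $q\in[q_0,1/\alpha]$. Put $y=x^{1/A}$ and $\eta=1/\log y$, where $A\ge4$ is a constant to be chosen. Averaging $M_x(x)$ over the $f(p)$ with $y<p\le\sqrt x$ leaves $M_y(x)+T$, where
\[
T:=\alpha\sum_{\sqrt x<p\le x}f(p)M_y(x/p).
\]
Given $(f(p))_{p\le y}$, the variable $T$ is symmetric. As $z\mapsto|z|^{2q}$ is convex, Jensen's and Khintchine's inequalities give
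\[
\E|M_x(x)|^{2q}\ge\E|M_y(x)+T|^{2q}\ge\E|T|^{2q}\gg\E\bigg\{\bigg(\sum_{\sqrt x<p\le x}|M_y(x/p)|^2\bigg)^q\bigg\}.
\]
By Ingham's theorem \cite{Ingham}, the interval $(v,v+H]$ contains $\gg H/\log v$ primes when $v$ is large and $v^{2/3}/2\le H\le v$. So for each integer $j\in[1,x^{1/4}]$ there are $\gg x/(j^2\log x)$ primes with $\lfloor x/p\rfloor=j$, all exceeding $\sqrt x$. Hence
\[
\frac1x\sum_{\sqrt x<p\le x}|M_y(x/p)|^2\gg\frac IA,\qquad I:=\frac1{\log y}\int_1^{x^{1/4}}\frac{|M_y(u)|^2}{u^2}\dd u.
\]
For $u\ge x^{1/4}$ we have $1\le e^{-A/4}u^\eta$, and thus $J_y(1/2)\le I+e^{-A/4}J_y((1-\eta)/2)$. By subadditivity, \eqref{eq:J} and both bounds of Theorem \ref{thm:euler},
\[
\E\{I^q\}\ge\big(c-Ce^{-A/8}\big)B_q(y),
\]
where $c,C>0$ depend only on $\alpha$. Fix $A$ so that $Ce^{-A/8}\le c/2$. Then $B_q(y)\asymp B_q(x)$, and the lower bound follows for $q\ge q_0$.

For $q<q_0$, fix $q_1\in(q_0,1/\alpha)$ and let
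\[
U:=\frac{|M_x(x)|^2(\log\log x)^{3\alpha/2}}{x(\log x)^{2(\alpha-1)}}.
\]
We have shown that $\E\{U^{q_0}\}\gg1$ and $\E\{U^{q_1}\}\ll1$. For $\theta>0$, H\"older's inequality gives
\[
\E\{U^{q_0}\}\le\theta^{q_0}+\E\{U^{q_1}\}^{q_0/q_1}\,\PP(U>\theta)^{1-q_0/q_1}.
\]
Thus $\PP(U>\theta)\gg1$ for a small constant $\theta$, and $\E\{U^q\}\gg1$ uniformly for $q\le q_0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:range}}
Write $t=\log\log x$ and $\varepsilon=1-\alpha q$. By Theorem \ref{thm:main}, the left-hand side of \eqref{eq:Hamdan} divided by its right-hand side is
\[
\asymp\big(\varepsilon+t^{-3(1-\varepsilon)/2}\big)\min\{\varepsilon^{-2},t\}.
\]
This expression is at most $2C^2$ if $\varepsilon\ge1/C$, and at most $C+o(1)$ if $\varepsilon\le C/t$. It equals $t^{-1/2}$ if $\varepsilon=0$. It is always at least $\min\{\varepsilon^{-1},\varepsilon t\}$, which proves the last assertion. \qed

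\begin{remark}\label{rem:gap}
At $\varepsilon=t^{-1/2}$, for instance, the moment exceeds the right-hand side of \eqref{eq:Hamdan} by a factor $\asymp\sqrt{\log\log x}$. The discrepancy arises in the final summation in the proof of \cite[Theorem 1.3]{Hamdan}. There $\gamma=2\alpha$, the barrier heights are $n_j=j/(2-\gamma q)$, and the normalised terms are
\[
\big(n_je^{-2n_j}\big)^{1-q}\big(n_{j+1}e^{(\gamma-2)n_{j+1}}\big)^q=\frac{j^{1-q}(j+1)^qe^{-j}}{2\varepsilon}\,e^{(\alpha-1)q/\varepsilon}.
\]
The last factor is absorbed into the implied constant, although it is unbounded as $\varepsilon\to0$. This is harmless for fixed $q$. Taking $n_j=j$ instead leads to $\sum_jje^{-2\varepsilon j}\asymp\varepsilon^{-2}$, in agreement with Theorem \ref{thm:main}.
\end{remark}

\appendix

\section{Gaussian comparison}

The first lemma is Lindeberg's replacement argument; compare \cite[Lemma 2.3]{Leung}.

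\begin{lemma}[Replacement]\label{lem:replace}
Let $G$ be as in \eqref{eq:G}. Uniformly for $y\ge2$, $\sigma\ge2/5$ and $q\in[0,1]$,
\[
\E\bigg\{\bigg(\int_0^1|F_y(\sigma+ih)|^{2\alpha}\dd h\bigg)^q\bigg\}\asymp\E\bigg\{\bigg(\int_0^1e^{\alpha G(h)}\dd h\bigg)^q\bigg\}.
\]
\end{lemma}

\begin{proof}
We exchange the factors one prime at a time. At the prime $p$, condition on all the other variables, absorb their factors into the measure $\mathrm dh$, and normalise it to a probability measure $\mu$. Put $\rho=p^{-\sigma}$ and
\[
\Phi(z)=\Big(\int|1-zp^{-ih}|^{-2\alpha}\dd\mu(h)\Big)^q,\qquad
\Psi(z)=\Big(\int e^{2\alpha\Re(zp^{-ih})}\dd\mu(h)\Big)^q.
\]
Since $\sum_pp^{-6/5}<\infty$, it suffices to show that $\E\Phi(\rho f(p))=e^{O(\rho^3)}\E\Psi(\rho g_p)$ uniformly in $\mu$.

Regard $z$ as a point of $\mathbb R^2$, restricted to $|z|\le2^{-2/5}$ in the case of $\Phi$. The partial derivatives of either integrand up to order three are bounded by a constant times that integrand. So the third derivatives of $\Phi$ are $O(\Phi)=O(1)$, and those of $\Psi$ are $O(\Psi)=O(e^{2\alpha|z|})$. Because $-2\log|1-w|=2\Re w+\Re(w^2)+O(|w|^3)$, the quadratic Taylor polynomials of $\Phi$ and $\Psi$ at $0$ differ by $q\alpha\Re(z^2\int p^{-2ih}\dd\mu)$, which has mean zero at $z=\rho f(p)$. Moreover $f(p)$ and $g_p$ have the same moments up to order two. Taylor's theorem now gives
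\[
\E\Phi(\rho f(p))=\E\Psi(\rho g_p)+O(\rho^3).
\]
Both expectations are at least $1$ by Jensen's inequality, since the logarithm of each integrand has mean zero. The error is therefore also multiplicative.
\end{proof}

The second lemma is Kahane's inequality \cite{Kahane} for a power function, with its usual proof.

\begin{lemma}[Kahane's inequality]\label{lem:kahane}
Let $G_0,G_1$ be fields on $[0,1)$, each a finite linear combination of bounded measurable functions with independent centred Gaussian coefficients. Suppose that
\[
\Delta(h,h'):=\E\{G_1(h)G_1(h')\}-\E\{G_0(h)G_0(h')\}
\]
satisfies $\Delta(h,h')\ge-C$ and $\Delta(h,h)\le C$ for all $h,h'$. Then, for $q\in[0,1]$,
\[
\E\bigg\{\bigg(\int_0^1e^{G_1(h)}\dd h\bigg)^q\bigg\}\le e^C\,\E\bigg\{\bigg(\int_0^1e^{G_0(h)}\dd h\bigg)^q\bigg\}.
\]
\end{lemma}

\begin{proof}
Take the two fields to be independent. Put $G_s=\sqrt s\,G_1+\sqrt{1-s}\,G_0$ and $Z_s=\int_0^1e^{G_s(h)}\dd h$, and let $\mu_s$ be the probability measure $Z_s^{-1}e^{G_s(h)}\dd h$. For $0<s<1$ we have $\E\{\partial_sG_s(h)\,G_s(h')\}=\Delta(h,h')/2$, so Gaussian integration by parts gives
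\[
\frac{\mathrm d}{\mathrm ds}\E\{Z_s^q\}=\frac q2\,\E\bigg\{Z_s^q\bigg(\int\Delta(h,h)\dd\mu_s(h)-(1-q)\iint\Delta\dd\mu_s\dd\mu_s\bigg)\bigg\}\le C\,\E\{Z_s^q\}.
\]
Integrate this differential inequality over $[0,1]$.
\end{proof}

\section{Ballot theorem}

The estimates below are classical. The use of positive correlation for the first can be found in \cite{DSW}, and the other two follow by the standard device of splitting the walk.

\begin{lemma}\label{lem:ballot}
The three bounds in \eqref{eq:ballot} hold for all $m\ge1$ and $a,b\ge0$.
\end{lemma}

\begin{proof}
Let $T$ be the first $j$ with $a+S_j<0$. Given $T=j$ and $a+S_{j-1}=c\ge0$, the overshoot $-(a+S_j)$ has density proportional to $e^{-(s^2+2cs)/(2\tau)}$ on $s>0$. Its mean is largest when $c=0$, and is then less than $2$. Optional stopping therefore gives $\E\{(a+S_m)\mathbf 1(T>m)\}\le a+2$. Both $\mathbf 1(T>m)$ and $(a+S_m)_+$ are increasing functions of the independent steps, so they are positively correlated by Harris' inequality. Hence
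\[
\PP(T>m)\le\frac{a+2}{\E(a+S_m)_+}\ll\frac{1+a}{\sqrt m},
\]
which is the first bound.

The kernel $\kappa_m$ is symmetric, by time reversal. It is $O(m^{-1/2})$, being at most the density of $a+S_m$, and this settles the case $m=1$. For $m\ge2$, put $j=\lfloor m/2\rfloor$ and write
\[
\kappa_m(a,b)=\int_0^\infty\kappa_j(a,c)\,\kappa_{m-j}(b,c)\dd c\ll\frac{1+a}{\sqrt m}\,\sup_{c\geq0}\kappa_{m-j}(b,c).
\]
Bounding the supremum by $O(m^{-1/2})$ gives the second bound. That bound in turn shows that the supremum is $O((1+b)/m)$, which gives the third.
\end{proof}

\end{document}
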